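\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bb}{\mathbb}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cl}{\mathcal}
\newcommand{\scp}[2]{\langle #1, #2 \rangle}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\musg}{\mu_{\rm sg}}
\newcommand{\kappasg}{\kappa_{\rm sg}}
\newcommand{\gone}{\sqrt{\tfrac{2}{\pi}}}

\title{Small Width, Few Crossings:\\ A Short Proof for Quantized Random Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many quantization thresholds can be crossed when a vector is slightly
perturbed? This question is the main obstacle in proving a theorem of
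Jacques, by which a sub-Gaussian random projection, followed by a dither and
a uniform quantizer, embeds any bounded set of small Gaussian mean width
quasi-isometrically.

We answer it by computing one exponential moment, summed over the directions
in which the thresholds are crossed. The theorem then follows from a union
bound and the triangle inequality, for general and structured sets alike. The
proof needs no softened distance, no splitting of the measurements into
classes, and no embedding theorem for the random matrix. The same estimate
proves Jacques' bound on the consistency width. For general sets, it also
improves the decay of the two errors with the number $M$ of measurements, from
$M^{-1/5}$ to $M^{-1/4}$ and from $M^{-1/4}$ to $M^{-1/3}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A random matrix $\bs\Phi\in\bb R^{M\times N}$ nearly preserves the distances
in a set $\cl K\subset\bb R^N$ once $M$ exceeds the effective dimension of
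that set \cite{JL,MPT}. To be stored or transmitted, the projections must also
be quantized. Jacques \cite{J} proved that distances survive this operation if
a uniform random shift, or \emph{dither}, is added first. For a quantizer of
resolution $\delta$, the $\ell_1$-distance between two quantized vectors gives
the Euclidean distance between the original ones, up to a multiplicative error
$\epsilon$, an additive error of order $\epsilon\delta$, and a bias that
vanishes for Gaussian matrices. This holds uniformly on $\cl K$ with high
probability, and extends a result for finite sets \cite{Jbuffon}.

On a finite net of $\cl K$, such a statement follows from Hoeffding's
inequality. The difficulty is to pass from the net to $\cl K$, since an
arbitrarily small move can change a quantized measurement by $\delta$. Two
methods have been used for this step.

The first is \emph{softening}, due to Plan and Vershynin \cite{PV}. In
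\cite{J}, the distance is placed in a one-parameter family of softened
distances, and four lemmas establish their mutual comparison, their
concentration, their approximate continuity, and a uniform bound for $\bs\Phi$
on the perturbations. The last of these rests on the embedding theorem of
\cite{MPT}. Jacques and Cambareri \cite{JC} streamline this method for
matrices assumed to have a restricted isometry property. They need a finer
net, which for general sets costs $\epsilon^{-6}$ in the number of
measurements, against $\epsilon^{-5}$ in \cite{J}.

The second is \emph{splitting}, developed for one-bit quantization by Oymak
and Recht \cite{OR}, Dirksen and Mendelson \cite{DM}, and Dirksen, Mendelson
and Stollenwerk \cite{DMS}; see \cite{XJ,JMPS,CY} for related multi-bit
analyses. One chooses a margin and notes that a measurement changes only if it
lies within the margin of a threshold, or if it moves by more than the margin.
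A Chernoff bound counts the measurements of the first kind. Those of the
second kind require a uniform bound on the largest coordinates of the
projected perturbations, obtained by Slepian's lemma or by chaining. For an
$\ell_1$-distance, one must also control how many thresholds each of them
crosses. This is the simplest earlier method we know, and the closest to ours.

\medskip
\noindent\textbf{Contributions:} This paper shows that:
\begin{itemize}
\item[\emph{(i)}] the passage from the net to $\cl K$ follows from a single
  exponential moment (Prop.~\ref{prop:crossings}), in which the dither and the
  matrix are averaged together;
\item[\emph{(ii)}] the embedding theorem \cite[Prop.~1]{J} then has a short
  proof, in full generality and with a weaker requirement on $M$, that relies
  only on three textbook facts recalled in Sec.~\ref{sec:framework};
\item[\emph{(iii)}] the same moment gives the consistency width bound
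  \cite[Prop.~2]{J}, again with a weaker requirement on $M$, and for all pairs
  of vectors.
\end{itemize}

\noindent\textbf{Methodology:} We measure a bounded set $\cl K$ by its
Gaussian mean width $w(\cl K):=\bb E\sup_{\bs u\in\cl K}|\scp{\bs g}{\bs u}|$,
with $\bs g$ standard Gaussian, and by its Kolmogorov entropy
$\cl H(\cl K,\eta)$, the logarithm of the smallest size of an $\eta$-net
contained in $\cl K$. With the local set
$\cl K_\eta:=(\cl K-\cl K)\cap\eta\bb B^N$, all our requirements involve the
single quantity
\begin{equation}
\label{eq:Gamma}
\Gamma(\cl K,\eta)\ :=\ \cl H(\cl K,\eta)+\eta^{-2}\,w(\cl K_\eta)^2 .
\end{equation}
It grows only logarithmically in $1/\eta$ on the following sets, which include
the bounded sparse vectors and the bounded low-rank matrices.

\begin{definition}[Structured sets \cite{OR,J}]
\label{def:structured}
A bounded set $\cl K$ is \emph{structured}, with parameter $\bar w(\cl K)$, if
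for all $\eta>0$,
$$
\cl H(\cl K,\eta)\leq\bar w(\cl K)^2\log\big(1+\tfrac{\|\cl K\|}{\eta}\big)
\qquad\text{and}\qquad w(\cl K_\eta)\leq\eta\,\bar w(\cl K).
$$
\end{definition}

\noindent\textbf{Paper organization:} Sec.~\ref{sec:framework} defines the
mapping, Sec.~\ref{sec:main} states the two results, and
Sec.~\ref{sec:discussion} relates the argument to earlier ones. The proofs
occupy Sec.~\ref{sec:proof1} and Sec.~\ref{sec:proof2}, with one auxiliary
lemma proved in the appendix.

\paragraph*{Conventions:} We write $\|\cdot\|$ for the Euclidean norm,
$\bb B^N$ for its unit ball, $\|\cl K\|:=\sup_{\bs u\in\cl K}\|\bs u\|$ and
$(t)_+:=\max(t,0)$. All sets are non-empty. Constants, including those hidden
in $\lesssim$ and $\gtrsim$, depend at most on the sub-Gaussian norm $\alpha$
defined below. If a supremum is not measurable, its expectation and tail
probability are understood in the outer sense; our proofs supply measurable
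majorants.

\section{Quantized Sub-Gaussian Random Mapping}
\label{sec:framework}

Let $\|X\|_{\psi_2}:=\sup_{p\geq1}p^{-1/2}(\bb E|X|^p)^{1/p}$. The matrix
$\bs\Phi\in\bb R^{M\times N}$ has i.i.d.\ centered entries of unit variance
and finite $\psi_2$-norm $\alpha$. (They are also symmetric in \cite{J}, which
we do not need.) Its rows $\bs\varphi_i$ are copies of a vector $\bs\varphi$.
The dither $\bs\xi$ is uniform on $[0,\delta]^M$ and independent of $\bs\Phi$.
With the floor applied componentwise, we set
$$
\bs A(\bs x):=\delta\,\big\lfloor(\bs\Phi\bs x+\bs\xi)/\delta\big\rfloor,
\qquad
\cl D(\bs x,\bs y):=\tfrac1M\,\|\bs A(\bs x)-\bs A(\bs y)\|_1 .
$$
The function $\cl D$ obeys the triangle inequality. We compare it with the
seminorm $\musg(\bs u):=\bb E|\scp{\bs\varphi}{\bs u}|\leq\|\bs u\|$. As in
\cite{ALPV,J}, the distance to the Gaussian case is measured by a constant
$\kappasg$ such that
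\begin{equation}
\label{eq:kappa}
\big|\musg(\bs u)-\gone\,\|\bs u\|\big|\leq\kappasg\|\bs u\|_\infty,
\qquad\forall\bs u\in\bb R^N,
\end{equation}
and the \emph{anti-sparse} vectors of level $K_0>0$ form the set
$\bar\Sigma_{K_0}:=\{\bs u:K_0\|\bs u\|_\infty^2\leq\|\bs u\|^2\}$. For
Gaussian entries $\kappasg=0$, and one can take $K_0=1$, for which
$\bar\Sigma_{K_0}=\bb R^N$.

\medskip
We call $X$ \emph{$\tau$-sub-Gaussian} if $\bb Ee^{tX}\leq e^{\tau^2t^2/2}$
for all $t\in\bb R$. Such a variable is centered, and Markov's inequality
gives $\bb P(\pm X>u)\leq e^{-u^2/(2\tau^2)}$ for $u\geq0$. We use the
following classical facts.
\begin{itemize}
\item[(F1)] For centered $X$, the least such $\tau$ and $\|X\|_{\psi_2}$ agree
  up to absolute constant factors \cite[Lemma 5.5]{V}.
\item[(F2)] \emph{Gaussian concentration.} If $f$ is $\lambda$-Lipschitz, then
  $\bb Ee^{f(\bs g)}\leq e^{\bb Ef(\bs g)+\lambda^2/2}$
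  \cite[Theorem 5.5]{BLM}.
\item[(F3)] \emph{Sudakov's inequality.}
  $\cl H(\cl K,\eta)\lesssim\eta^{-2}w(\cl K)^2$ \cite[Theorem 3.18]{LT}.
\end{itemize}
By (F1), the entries of $\bs\Phi$ are $\sigma$-sub-Gaussian for some $\sigma$
depending only on $\alpha$. By independence, $\scp{\bs\varphi}{\bs u}$ is then
$\sigma\|\bs u\|$-sub-Gaussian.

\section{Main Results}
\label{sec:main}

\subsection{Quasi-Isometric Quantized Embedding}

\begin{proposition}[Quasi-isometric embedding]
\label{prop:embedding}
There are $C,c,c'>0$, depending only on $\alpha$, with the following property.
Let $\delta>0$, $\epsilon\in(0,1)$, and let $\cl K\subset\bb R^N$ be bounded.
If
\begin{equation}
\label{eq:M1}
M\geq C\,\epsilon^{-2}\,\Gamma(\cl K,\epsilon\delta),
\end{equation}
then, with probability at least $1-e^{-c'\epsilon^2M}$,
\begin{equation}
\label{eq:embedding}
\big|\cl D(\bs x,\bs y)-\musg(\bs x-\bs y)\big|\leq
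\epsilon\|\bs x-\bs y\|+c\,\epsilon\delta,\qquad\forall\bs x,\bs y\in\cl K.
\end{equation}
On this event and under \eqref{eq:kappa}, all $\bs x,\bs y\in\cl K$ with
$\bs x-\bs y\in\bar\Sigma_{K_0}$ satisfy
\begin{equation}
\label{eq:embedding-antisparse}
\big|\cl D(\bs x,\bs y)-\gone\,\|\bs x-\bs y\|\big|\leq
\big(\epsilon+\tfrac{\kappasg}{\sqrt{K_0}}\big)\|\bs x-\bs y\|
+c\,\epsilon\delta .
\end{equation}
Condition \eqref{eq:M1} holds, for a general set and a structured set
respectively, as soon as
\begin{equation}
\label{eq:M1-explicit}
M\gtrsim\tfrac{1}{\delta^2\epsilon^4}\,w(\cl K)^2
\qquad\text{or}\qquad
M\gtrsim\tfrac1{\epsilon^2}\,\bar w(\cl K)^2
\log\big(1+\tfrac{\|\cl K\|}{\delta\epsilon}\big).
\end{equation}
\end{proposition}

This contains \cite[Prop.~1]{J}, which asserts \eqref{eq:embedding-antisparse}
with the same probability under stronger conditions: there,
\eqref{eq:M1-explicit} has $\epsilon^5$ in place of $\epsilon^4$, and
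$\delta\epsilon^{3/2}$ in place of $\delta\epsilon$ inside the logarithm.

\subsection{Consistency Width Decay}

\begin{proposition}[Consistency width]
\label{prop:consistency}
There are $C,c'>0$ and $c\in(0,1)$, depending only on $\alpha$, with the
following property. Let $\delta>0$, $\epsilon\in(0,1)$, and let
$\cl K\subset\bb R^N$ be bounded. If
$M\geq C\epsilon^{-1}\Gamma(\cl K,c\,\epsilon\delta)$, then, with probability
at least $1-e^{-c'\epsilon M}$,
$$
\bs A(\bs x)=\bs A(\bs y)\quad\Rightarrow\quad\|\bs x-\bs y\|\leq\epsilon\delta,
\qquad\forall\bs x,\bs y\in\cl K.
$$
In particular, consistent pairs are at distance at most $\epsilon$, with
probability at least $1-e^{-c'\epsilon M/(2+\delta)}$, as soon as
\begin{equation}
\label{eq:M2-explicit}
M\gtrsim\tfrac{(2+\delta)^3}{\delta^2\epsilon^3}\,w(\cl K)^2
\qquad\text{or}\qquad
M\gtrsim\tfrac{2+\delta}{\epsilon}\,\bar w(\cl K)^2
\log\big(1+\tfrac{(2+\delta)\|\cl K\|}{\delta\epsilon}\big),
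\end{equation}
for a general set and a structured set respectively.
\end{proposition}

This contains \cite[Prop.~2]{J}, where the ratio $(2+\delta)/\epsilon>1$ has
exponent $4$ in the first condition and $3/2$ inside the logarithm. That
statement also assumes $\cl K\subset\bb B^N$ and an anti-sparse difference
$\bs x-\bs y$.

\section{Discussions and Perspectives}
\label{sec:discussion}

\noindent\textbf{What is borrowed:} The use of a net and the computation of
$\bb E\,\cl D$ are as in \cite{Jbuffon,J}. The reduction, by the triangle
inequality, to the distance between a point and its neighbor in the net is
that of \cite{OR,DMS}. Oymak and Recht also observe that crossing a threshold
requires a displacement larger than the distance to it, and they express the
sum of the $k$ largest displacements as a supremum over sparse vectors.
Lemma~\ref{lem:sup} combines (F2) with a known convex comparison: see
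\cite[Lemma 4.6]{LT} for symmetric variables, and \cite{DP,Z} for the sharp
constants and the hinge-function method that we follow.

\medskip
\noindent\textbf{What is removed:} The splitting method bounds the distances
to the thresholds and the displacements separately, each in its own worst
case. We attach both to the \emph{same} vector of crossing directions. Once
this vector is fixed, the two quantities are independent. For a perturbation
of norm at most $\eta\delta$, each measurement that changes then contributes a
factor $\eta$ through the dither and a constant factor through the matrix, and
the binomial theorem sums all cases. There is no margin to tune, and multiple
crossings need no separate treatment. To our knowledge, this argument is new.
It also avoids the factor $\sqrt{\log(1/\epsilon)}$ by which the radius of the
net is reduced in \cite{OR,DMS}.

\medskip
\noindent\textbf{On the rates:} The improved rates are by-products. Up to
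logarithms, the powers $\epsilon^{-4}$ and $\epsilon^{-3}$ were known for
one-bit maps \cite{OR}. It was also known that a dither lets sub-Gaussian
measurements separate vectors whose difference is sparse \cite{DM,JMPS,CY}. We
make no claim that \eqref{eq:M1-explicit} is optimal; see \cite{DMS,DS} for
lower bounds of order $\epsilon^{-3}$ in one-bit models. Nor have we optimized
the dependence of the constants on $\alpha$.

\section{Proof of Proposition~\ref{prop:embedding}}
\label{sec:proof1}

Dividing $\cl K$ and $\bs\xi$ by $\delta$, and noting that
$\Gamma(\cl K/\delta,\epsilon)=\Gamma(\cl K,\epsilon\delta)$, we may assume
$\delta=1$. We need one auxiliary lemma, proved in App.~\ref{app:sup}.

\begin{lemma}
\label{lem:sup}
If $\bs X\in\bb R^N$ has independent $\tau$-sub-Gaussian coordinates and
$\cl T\subset\bb B^N$, then
$$
\bb E\exp\big(\sup_{\bs h\in\cl T}\scp{\bs X}{\bs h}\big)\leq
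\exp\big(5\tau\,w(\cl T)+\tfrac{25}{2}\tau^2\big).
$$
\end{lemma}

The next proposition is the heart of the proof. Set $L:=2e^{1+25\sigma^2}$.

\begin{proposition}[Few crossings]
\label{prop:crossings}
Let $\delta=1$, $\bs x\in\bb R^N$, $0<\eta\leq1$ and
$\cl T\subset\eta\bb B^N$. Then
$S:=\sup_{\bs h\in\cl T}\|\bs A(\bs x+\bs h)-\bs A(\bs x)\|_1$ satisfies
\begin{equation}
\label{eq:moment}
\bb E\,e^{S}\leq\exp\big(\tfrac{w(\cl T)^2}{2\eta^2}\big)\,(1+L\eta)^M .
\end{equation}
In particular, if $M\geq\eta^{-3}w(\cl T)^2$, then
\begin{equation}
\label{eq:local}
\bb P\big[\sup_{\bs h\in\cl T}\cl D(\bs x+\bs h,\bs x)>(L+2)\eta\big]
\leq e^{-\eta M}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\bs U:=\bs\Phi\bs x+\bs\xi-\bs A(\bs x)$ be the vector of fractional
parts. Given $\bs\Phi$, it is uniform on $[0,1)^M$, so it is independent of
$\bs\Phi$. The distances from the $i^{\rm th}$ measurement to the thresholds
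above and below it are $V_i(1):=1-U_i$ and $V_i(-1):=U_i$. Each is uniform on
$[0,1]$.

Take $\bs h\in\cl T$, put
$\bs z:=\bs A(\bs x+\bs h)-\bs A(\bs x)=\lfloor\bs U+\bs\Phi\bs h\rfloor$, and
let $\bs s\in\{-1,0,1\}^M$ be the vector of signs of $\bs z$. From
$z_i\leq U_i+(\bs\Phi\bs h)_i<z_i+1$ we get, for $i\in\supp\bs s$,
$$
0\ \leq\ |z_i|-1\ \leq\ s_i(\bs\Phi\bs h)_i-V_i(s_i).
$$
The right-hand side is non-negative, so dividing it by $\eta\leq1$ preserves
the inequality. Summing over $i\in\supp\bs s$ gives
$$
\|\bs z\|_1\ \leq\ \scp{\bs\Phi^\top\bs s}{\bs h/\eta}
+\sum_{i\in\supp\bs s}\big(1-V_i(s_i)/\eta\big).
$$
We exponentiate, and bound the term of the actual sign vector by the sum over
all sign vectors:
\begin{equation}
\label{eq:sum}
e^S\ \leq\sum_{\bs s\in\{-1,0,1\}^M}
\exp\big(\sup_{\bs h\in\cl T}\scp{\bs\Phi^\top\bs s}{\bs h/\eta}\big)
\prod_{i\in\supp\bs s}e^{1-V_i(s_i)/\eta}.
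\end{equation}

Fix $\bs s$ with $k$ non-zero entries. The $k+1$ factors of its term are
independent. Each of the last $k$ has mean
$\int_0^1e^{1-v/\eta}\,\ud v\leq e\eta$. The coordinates of
$\bs\Phi^\top\bs s$ are independent and $\sigma\sqrt k$-sub-Gaussian. By
Lemma~\ref{lem:sup} and $ab\leq(a^2+b^2)/2$, the first factor therefore has
mean at most
$$
\exp\big(5\sigma\sqrt k\,\tfrac{w(\cl T)}{\eta}+\tfrac{25}{2}\sigma^2k\big)
\ \leq\ \exp\big(\tfrac{w(\cl T)^2}{2\eta^2}+25\sigma^2k\big).
$$
There are $\binom Mk2^k$ such vectors $\bs s$, so \eqref{eq:sum} yields
$\bb Ee^S\leq\exp\big(\tfrac{w(\cl T)^2}{2\eta^2}\big)
\sum_k\binom Mk(L\eta)^k$, which is \eqref{eq:moment}. If
$M\geq\eta^{-3}w(\cl T)^2$, this is at most $e^{(L+1)\eta M}$, and Markov's
inequality gives \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:embedding}]
\emph{(i) A fixed pair.} For $\xi$ uniform on $[0,1]$, the fractional part of
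$a+\xi$ is uniform, so $\bb E\lfloor a+\xi\rfloor=a$. As the floor is
monotone, it follows that
$\bb E|\lfloor a+\xi\rfloor-\lfloor b+\xi\rfloor|=|a-b|$. Hence
$\cl D(\bs x,\bs y)$ is the average of the i.i.d.\ variables
$Z_i:=|A_i(\bs x)-A_i(\bs y)|$, which have mean $\musg(\bs x-\bs y)$. Since
$0\leq Z_i\leq1+|\scp{\bs\varphi_i}{\bs x-\bs y}|$, we have
$\|Z_i-\bb EZ_i\|_{\psi_2}\leq2\|Z_i\|_{\psi_2}\lesssim1+\|\bs x-\bs y\|$. By
(F1) and independence, there is $c_0\in(0,1]$, depending only on $\alpha$,
such that for either sign,
\begin{equation}
\label{eq:pair}
\bb P\big[\pm\big(\cl D(\bs x,\bs y)-\musg(\bs x-\bs y)\big)>
\epsilon(1+\|\bs x-\bs y\|)\big]\leq e^{-c_0\epsilon^2M}.
\end{equation}

\smallskip
\noindent\emph{(ii) Union bound.} Take $C=4/c_0$ in \eqref{eq:M1}, and let
$\cl G\subset\cl K$ be an $\epsilon$-net of size
$n=e^{\cl H(\cl K,\epsilon)}$. Then $n^2\leq e^{c_0\epsilon^2M/2}$ and
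$M\geq\epsilon^{-3}w(\cl K_\epsilon)^2$. We exclude the event in
\eqref{eq:local}, with $\eta=\epsilon$ and $\cl T=\cl K_\epsilon$, at each
point of $\cl G$. We also exclude the two events in \eqref{eq:pair} for each
unordered pair of distinct points of $\cl G$; for equal points they are empty.
These are $n+n(n-1)=n^2$ events, each of probability at most
$e^{-c_0\epsilon^2M}$. With probability at least $1-e^{-c_0\epsilon^2M/2}$,
none of them occurs.

\smallskip
\noindent\emph{(iii) Triangle inequality.} Given $\bs x,\bs y\in\cl K$, choose
$\bs x_0,\bs y_0\in\cl G$ with $\bs x-\bs x_0$ and $\bs y-\bs y_0$ in
$\cl K_\epsilon$. Since $\musg$ is a seminorm bounded by $\|\cdot\|$,
\begin{align*}
\big|\cl D(\bs x,\bs y)-\musg(\bs x-\bs y)\big|
&\leq\cl D(\bs x,\bs x_0)+\cl D(\bs y,\bs y_0)
+\big|\cl D(\bs x_0,\bs y_0)-\musg(\bs x_0-\bs y_0)\big|+2\epsilon\\
&\leq2(L+2)\epsilon+\epsilon\,(1+\|\bs x-\bs y\|+2\epsilon)+2\epsilon\\
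&\leq\epsilon\|\bs x-\bs y\|+(2L+9)\,\epsilon .
\end{align*}
This is \eqref{eq:embedding}. Adding \eqref{eq:kappa} gives
\eqref{eq:embedding-antisparse}, because
$\|\bs u\|_\infty\leq\|\bs u\|/\sqrt{K_0}$ on $\bar\Sigma_{K_0}$.

\smallskip
\noindent\emph{(iv) The requirement on $M$.} Let $\eta>0$. For a general set,
(F3) and $w(\cl K_\eta)\leq2w(\cl K)$ give
\begin{equation}
\label{eq:Gamma-general}
\Gamma(\cl K,\eta)\lesssim\eta^{-2}\,w(\cl K)^2 .
\end{equation}
For a structured set with $d=\|\cl K\|>0$, we have
$\cl K_\eta\subset\cl K_{2d}$, so Def.~\ref{def:structured} gives
$w(\cl K_\eta)\leq\min(\eta,2d)\,\bar w(\cl K)$. As
$\min(1,2r)^2\leq3\log(1+r)$ for all $r\geq0$,
\begin{equation}
\label{eq:Gamma-structured}
\Gamma(\cl K,\eta)\leq4\,\bar w(\cl K)^2\log\big(1+\tfrac{\|\cl K\|}{\eta}\big),
\end{equation}
which is also trivially true when $d=0$. Taking $\eta=\epsilon\delta$ shows
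that each condition in \eqref{eq:M1-explicit} implies \eqref{eq:M1}.
\end{proof}

\section{Proof of Proposition~\ref{prop:consistency}}
\label{sec:proof2}

Again we may take $\delta=1$. Only the estimate for a fixed pair changes. For
$\bs u\neq\bs0$, the Paley--Zygmund inequality
$\bb P(Y\geq\tfrac14\bb EY)\geq\tfrac9{16}(\bb EY)^2/\bb EY^2$, applied to
$Y=\scp{\bs\varphi}{\bs u}^2$, and (F1) give
$\bb P(|\scp{\bs\varphi}{\bs u}|\geq\|\bs u\|/2)\geq p$, where $p\in(0,1]$
depends only on $\alpha$.

Let $\|\bs x_0-\bs y_0\|\geq\epsilon/2$ and
$Z_i:=|A_i(\bs x_0)-A_i(\bs y_0)|$. Given $\bs\varphi_i$, the dither places a
threshold between the two measurements with probability
$\min(1,|\scp{\bs\varphi_i}{\bs x_0-\bs y_0}|)$. Therefore
$\bb P(Z_i\geq1)\geq p\epsilon/4$, and
$\bb Ee^{-Z_i}\leq1-\tfrac12\bb P(Z_i\geq1)\leq e^{-p\epsilon/8}$. By Markov's
inequality,
\begin{equation}
\label{eq:pair2}
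\bb P\big[\cl D(\bs x_0,\bs y_0)\leq p\epsilon/16\big]\leq e^{-p\epsilon M/16}.
\end{equation}

Set $c:=p/(32(L+2))$, $C:=4/c$ and $\eta:=c\epsilon\leq p\epsilon/16$, so that
the hypothesis reads $M\geq4\Gamma(\cl K,\eta)/\eta$. Take an $\eta$-net of
$\cl K$ of size $n=e^{\cl H(\cl K,\eta)}$. Exclude the event in
\eqref{eq:local}, with $\cl T=\cl K_\eta$, at each of its points, and the
event in \eqref{eq:pair2} for each of its pairs at distance at least
$\epsilon/2$. The total probability excluded is at most
$n^2e^{-\eta M}\leq e^{-\eta M/2}$.

Now let $\bs x,\bs y\in\cl K$ with $\|\bs x-\bs y\|>\epsilon$. Their neighbors
$\bs x_0,\bs y_0$ in the net are at distance at least
$\epsilon-2\eta\geq\epsilon/2$, so
$$
\cl D(\bs x,\bs y)\geq\cl D(\bs x_0,\bs y_0)-\cl D(\bs x,\bs x_0)
-\cl D(\bs y,\bs y_0)>p\epsilon/16-2(L+2)\eta=0 .
$$
Hence $\bs A(\bs x)\neq\bs A(\bs y)$, which proves the first assertion. For
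the second, apply the first with $\epsilon/(2+\delta)$ in place of $\epsilon$.
Conditions \eqref{eq:M2-explicit} then suffice by \eqref{eq:Gamma-general},
\eqref{eq:Gamma-structured} and $\log(1+r/c)\leq c^{-1}\log(1+r)$. \qed

\appendix

\section{Proof of Lemma~\ref{lem:sup}}
\label{app:sup}

The case $\tau=0$ is trivial. Otherwise, let $Y$ be a coordinate of
$\bs X/\tau$ and let $g$ be a standard Gaussian variable. For $t\geq0$ and
either sign,
$$
\bb E(\pm Y-t)_+\leq\int_t^\infty e^{-u^2/2}\,\ud u
\leq\sqrt{\tfrac\pi2}\;e^{-t^2/2}
=\pi\,\bb E\big[g\,\mathbf 1_{\{g>t\}}\big]\leq\bb E(5g-t)_+,
$$
where the last step uses $5g-t\geq4g$ on $\{g>t\}$. A convex function $f$ on
$\bb R$ is an affine function plus a positive mixture of the hinges
$y\mapsto(\pm y-t)_+$ with $t\geq0$, the mixing measure being given by $f''$.
Since $Y$ and $g$ are centered and $g$ is symmetric, we obtain
$\bb Ef(Y)\leq\bb Ef(5g)$.

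The function $F(\bs u):=\exp(\sup_{\bs h\in\cl T}\scp{\bs u}{\bs h})$ is
convex. Replacing the independent coordinates of $\bs X$ one at a time thus
gives $\bb EF(\bs X)\leq\bb EF(5\tau\bs g)$. Finally,
$\bs g\mapsto5\tau\sup_{\bs h\in\cl T}\scp{\bs g}{\bs h}$ is
$5\tau$-Lipschitz with mean at most $5\tau w(\cl T)$, and (F2) completes the
proof. \qed

\begin{thebibliography}{99}
\footnotesize

\bibitem{ALPV} A.~Ai, A.~Lapanowski, Y.~Plan and R.~Vershynin, One-bit
compressed sensing with non-Gaussian measurements, \emph{Linear Algebra Appl.}
441 (2014), 222--239.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration
Inequalities}, Oxford University Press, 2013.

\bibitem{CY} J.~Chen and M.~Yuan, Optimal quantized compressed sensing via
projected gradient descent, arXiv:2407.04951.

\bibitem{DP} D.~Davis and S.~Power, The sharp one-dimensional convex
sub-Gaussian comparison constant, arXiv:2604.03170.

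\bibitem{DM} S.~Dirksen and S.~Mendelson, Non-Gaussian hyperplane
tessellations and robust one-bit compressed sensing, arXiv:1805.09409.

\bibitem{DMS} S.~Dirksen, S.~Mendelson and A.~Stollenwerk, Sharp estimates on
random hyperplane tessellations, arXiv:2201.05204.

\bibitem{DS} S.~Dirksen and N.~Q.~D.~Strachan, A resolution of the Gaussian
hyperplane tessellation conjecture on the sphere, arXiv:2508.05194.

\bibitem{Jbuffon} L.~Jacques, A quantized Johnson--Lindenstrauss lemma: the
finding of Buffon's needle, arXiv:1309.1507.

\bibitem{J} L.~Jacques, Small width, low distortions: quantized random
embeddings of low-complexity sets, \emph{IEEE Trans. Inf. Theory} 63 (2017),
5477--5495; arXiv:1504.06170.

\bibitem{JC} L.~Jacques and V.~Cambareri, Time for dithering: fast and
quantized random embeddings via the restricted isometry property,
arXiv:1607.00816.

\bibitem{JL} W.~B.~Johnson and J.~Lindenstrauss, Extensions of Lipschitz
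mappings into a Hilbert space, \emph{Contemp. Math.} 26 (1984), 189--206.

\bibitem{JMPS} H.~C.~Jung, J.~Maly, L.~Palzer and A.~Stollenwerk, Quantized
compressed sensing by rectified linear units, arXiv:1911.07816.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces},
Springer, 1991.

\bibitem{MPT} S.~Mendelson, A.~Pajor and N.~Tomczak-Jaegermann, Uniform
uncertainty principle for Bernoulli and subgaussian ensembles, \emph{Constr.
Approx.} 28 (2008), 277--289.

\bibitem{OR} S.~Oymak and B.~Recht, Near-optimal bounds for binary embeddings
of arbitrary sets, arXiv:1512.04433.

\bibitem{PV} Y.~Plan and R.~Vershynin, Dimension reduction by random
hyperplane tessellations, \emph{Discrete Comput. Geom.} 51 (2014), 438--461.

\bibitem{V} R.~Vershynin, Introduction to the non-asymptotic analysis of
random matrices, arXiv:1011.3027.

\bibitem{XJ} C.~Xu and L.~Jacques, Quantized compressive sensing with RIP
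matrices: the benefit of dithering, arXiv:1801.05870.

\bibitem{Z} Y.~Zhang, Sharp one-dimensional sub-Gaussian comparison in convex
order, arXiv:2604.26819.

\end{thebibliography}

\end{document}
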